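\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Kolmogorov widths, absolute widths, and $\Li$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for each infinite-dimensional Banach space and each $n$,
the largest ratio of the Kolmogorov $n$-width of a compact set to its
absolute $n$-width. These ratios are bounded precisely in
$\Li$-spaces. Every infinite-dimensional space of finite cotype
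contains a compact set for which they tend to infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a compact set in a Banach space $Y$. Its \emph{Kolmogorov
$n$-width} and its \emph{absolute $n$-width} are
\[
d_n(K,Y)=\inf_{G\subset Y,\ \dim G\le n}\ \sup_{x\in K}\dist(x,G),
\qquad d_n^a(K)=\inf_{X\supset Y}d_n(K,X).
\]
Here $G$ is a linear subspace and $X$ is a Banach space containing $Y$
isometrically. That the two numbers may differ goes back to Tikhomirov
\cite{Tik60}, and the second was introduced by Ismagilov \cite{Ism74}.
Ostrovskii \cite{Ost10} found examples with ratio of order $\sqrt n$.
The most general sufficient condition for large ratios that we know of
is due to Oikhberg and Ostrovskii.

\begin{theorem}[{\cite[Theorem 5.1]{OO}}]\label{T:OO}
Let $Y$ have uniformly complemented subspaces $X_k$ with
$\dim X_k\to\infty$, whose volume ratios satisfy
$\liminf_k\mathrm{VR}(X_k)/(\dim X_k)^\gamma=0$ for some $\gamma<1/2$.
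Then there are compacts $K_n\subset Y$ with
$d_n^a(K_n)/d_n(K_n,Y)\to0$.
\end{theorem}

In an $\Li$-space the ratios $d_n/d_n^a$ are bounded
\cite[Proposition 2.2]{OO}. We show that there is no other obstruction,
and we find the best bound. Below, $\lambda(X,Z)$ is the infimum of the
norms of projections of $Z$ onto $X$, and
$\lambda(X)=\sup_{Z\supset X}\lambda(X,Z)\in[1,\infty]$.

\begin{theorem}\label{T:main}
For every infinite-dimensional Banach space $Y$, the least
$C\in[1,\infty]$ such that $d_n(K,Y)\le Cd_n^a(K)$ for all compacts
$K\subset Y$ and all $n$ is $\lambda(Y^{**})$. Moreover, the following
are equivalent:
\begin{enumerate}
\item $Y$ is not an $\Li$-space.
\item There are compacts $K_n\subset Y$ with
$d_n^a(K_n)/d_n(K_n,Y)\to0$.
\item There is a compact $K\subset Y$ with
$\limsup_n d_n(K,Y)/d_n^a(K)=\infty$.
\end{enumerate}
\end{theorem}

In Section \ref{s:exact} we compute the best constant for each $n$
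separately. This answers Problem 2.5 of \cite{OO} in the affirmative,
and also Problem 2.6 for infinite-dimensional spaces (it fails in
dimension two). In Section \ref{s:one} we show that a typical compact
satisfies (3), which settles Problem 6.1(1) of \cite{OO}.

Section \ref{s:lim} replaces the upper limit by a limit in all spaces
of finite cotype. In \cite{OO} this was done for spaces with a
complemented copy of $\ell_p$, $1<p<\infty$. Our result includes
Pisier's cotype $2$ space \cite{Pis83}, which has no uniformly
complemented subspaces of growing finite dimension, so that Theorem
\ref{T:OO} does not apply to it. We have not been able to obtain a
limit in \emph{every} space which is not an $\Li$-space (see Problem
\ref{P:open}). Section \ref{s:proj} gives a positive solution to
Problem 5.12 of \cite{OO}, on relative projection constants.

Scalars are real, $B_X$ is the closed unit ball of $X$, and
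$q_G:Y\to Y/G$ is the quotient map. We use the following known facts.
\begin{itemize}
\item[(F1)] If $Y\subset\ell_\infty(I)$, then
$d_n^a(K)=d_n(K,\ell_\infty(I))$. An operator $T$ multiplies widths and
absolute widths by at most $\|T\|$
\cite[Corollary 2.3, Lemma 4.5]{OO}.
\item[(F2)] If $T:X\to Y$ is an operator, $K\subset T(B_X)$, and
$N\subset X$ is a closed subspace of codimension at most $n$, then
$d_n^a(K)\le\|T|_N\|$ \cite[Lemma 4.4]{OO}.
\item[(F3)] If $G,H\subset Y$ and $\dim G<\dim H<\infty$, then
$\|q_G|_H\|=1$ \cite{KKM48}.
\item[(F4)] (Local reflexivity \cite{LR69}.) If $E\subset Y^{**}$ is
finite-dimensional and $\ep>0$, there is $V:E\to Y$ with
$\|V\|\le1+\ep$ which is the identity on $E\cap Y$.
\item[(F5)] $Y$ is an $\Li$-space if and only if
$\lambda(Y^{**})<\infty$ \cite{LR69}.
\end{itemize}

\section{The largest ratio of a width to the absolute width}
\label{s:exact}

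\begin{definition}
{\rm For $n\ge1$, let $\rho_n(Y)$ be the least $\rho$ such that
$d_n(K,Y)\le\rho\,d_n^a(K)$ for all compacts $K\subset Y$. Set
\[
\mu_n(Y)=\sup_{Z\supset Y,\ \dim Z/Y\le n}\
\inf\{\|R\|:\ R:Z\to Y^{**},\ Ry=y\text{ for }y\in Y\}.
\]}
\end{definition}

For reflexive $Y$ the inner infimum is $\lambda(Y,Z)$. The sequence
$\mu_n(Y)$ is nondecreasing, and $\mu_n(Y)\le1+\sqrt n$ by the
Garling--Gordon bound for projections onto subspaces of codimension $n$
\cite{GaG71}.

\begin{theorem}\label{T:exact}
If $Y$ is infinite-dimensional, then $\rho_n(Y)=\mu_n(Y)$ for every
$n$, and $\lim_n\rho_n(Y)=\lambda(Y^{**})$.
\end{theorem}

Our test sets are images of balls under projections, as in
\cite{Ost10}. We stretch them in $n$ directions, which forces a good
approximating subspace to be a graph over those directions. For $n=1$,
compare the skew cylinder of \cite[Section 3]{OO}. The weak$^*$ limits
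are in the manner of Lindenstrauss \cite{Lin64}.

\begin{proof}
\emph{The inequality $\rho_n\le\mu_n$.} Suppose $X\supset Y$ and
$K\subset F+\delta B_X$, where $F\subset X$ and $\dim F\le n$. Fix
$\ep>0$ and a finite $\ep$-net $A$ of $K$. Choose $R:Y+F\to Y^{**}$,
equal to the identity on $Y$, with $\|R\|\le\mu_n(Y)+\ep$. Let $V$ be
given by (F4) for $\spn(A\cup RF)$. For $a\in A$, take $f\in F$ with
$\|a-f\|\le\delta$. Then
\[
\|a-VRf\|=\|VR(a-f)\|\le(1+\ep)(\mu_n(Y)+\ep)\delta .
\]
As $\dim VRF\le n$ and $\ep$ is arbitrary,
$d_n(K,Y)\le\mu_n(Y)\delta$.

\emph{The inequality $\mu_n\le\rho_n$.} Fix $\rho>\rho_n(Y)$ and
$Z\supset Y$ with $\dim Z/Y\le n$. By enlarging $Z$ we may assume that
$Z=Y\oplus F$ with $\dim F=n$. Denote by $P$ and $Q$ the associated
projections onto $Y$ and $F$. Let $f_1,\dots,f_n$ be an Auerbach basis
of $F$, and put $C=\|P\|+n\rho\|Q\|$.

Take $\ep>0$ and finite-dimensional subspaces $W\subset Z$ and
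$M\subset Y^*$ with $F\subset W$. Since $Y$ is infinite-dimensional,
there is $U:F\to Y$ such that $\|Uf\|\ge\|f\|$ for all $f$, and $M$
annihilates $UF$. For $t>n\rho$, set
\[
P_t=P+tUQ,\qquad K=P_t(B_W)\subset Y .
\]
The vectors $w-P_tw$ lie in the $n$-dimensional subspace $(I-tU)F$ of
$Z$, so $d_n^a(K)\le1$. Hence $K\subset G+\rho B_Y$ for some
$G\subset Y$ with $\dim G\le n$.

Since $tUf_i=P_tf_i\in K$, we can define $S:F\to Y$ so that
$\|Sf_i\|\le\rho$ and $(tU-S)f_i\in G$. Then $\|S\|\le n\rho$, and
\begin{equation}\label{E:graph}
\|(tU-S)f\|\ge(t-n\rho)\|f\|\qquad(f\in F).
\end{equation}
Comparing dimensions, we get $G=(tU-S)F$.

The operator $R=P+SQ$ is a projection of $Z$ onto $Y$, with
$\|R\|\le C$. The difference $P_t-R=(tU-S)Q$ takes values in $G$.
Therefore, for each $w\in B_W$,
\[
Rw=(tU-S)f+b,\qquad\text{with } f\in F,\ \|b\|\le\rho .
\]
By \eqref{E:graph}, $\|f\|\le(C+\rho)/(t-n\rho)$. If $t$ is large
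enough, this gives $\|Sf\|\le\ep$. As $M$ annihilates $Uf$, we obtain
\begin{equation}\label{E:local}
|y^*(Rw)|\le(\rho+\ep)\|y^*\|\,\|w\|\qquad(y^*\in M,\ w\in W).
\end{equation}

The bound $C$ does not depend on $(W,M,\ep)$. So the projections $R$
have a pointwise weak$^*$ cluster point $R_0:Z\to Y^{**}$ as $W$ and
$M$ increase and $\ep\to0$. It is the identity on $Y$, and
$\|R_0\|\le\rho$ by \eqref{E:local}. Thus $\mu_n(Y)\le\rho$.

\emph{The limit.} If $\lambda(Y^{**})<\lambda$, the inclusion
$Y\to Y^{**}$ extends to any superspace with norm at most $\lambda$.
Hence $\mu_n(Y)\le\lambda(Y^{**})$.

Conversely, let $\sup_n\mu_n(Y)<\lambda$, and embed $Y$ in
$X=\ell_\infty(I)$. For each finite-dimensional $F\subset X$, the
inclusion $Y\to Y^{**}$ extends to $Y+F$ with norm at most $\lambda$. A
pointwise weak$^*$ cluster point of these extensions is an extension
$R:X\to Y^{**}$ with $\|R\|\le\lambda$. The adjoint of $R^*|_{Y^*}$ is
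a projection of $X^{**}$ onto $Y^{**}$ of norm at most $\lambda$. Since
$X^{**}$ is $1$-injective, $\lambda(Y^{**})\le\lambda$.
\end{proof}

Together with (F5), this proves the first assertion of Theorem
\ref{T:main} and the equivalence of (1) and (2). Since $\Li$-spaces are
$\mathcal N$-spaces in the sense of \cite{OO}, it also solves Problem
2.5 there. For the isometric question, one value of $n$ is enough.

\begin{corollary}
Let $Y$ be infinite-dimensional and let $n\ge1$ be fixed. Then
$d_n(K,Y)=d_n^a(K)$ for all compacts $K\subset Y$ if and only if $Y$ is
an $\mathcal L_{\infty,1+}$-space.
\end{corollary}

\begin{proof}
Sufficiency is \cite[Corollary 2.3]{OO}. Conversely, $\rho_n(Y)=1$
implies $\mu_1(Y)=1$. Take finitely many pairwise intersecting balls in
$Y$. The balls of $\ell_\infty(I)\supset Y$ with the same centers and
radii have a common point $z$. Apply the definition of $\mu_1$ to
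$Y+\mathbb Rz$, and then (F4). We find that the original balls have a
common point in $Y$ after any enlargement of their radii. By
\cite[Chapters IV and VI]{Lin64}, this property implies that $Y^*$ is
isometric to an $L_1$-space. By \cite{LL66}, $Y$ is an
$\mathcal L_{\infty,1+}$-space.
\end{proof}

\begin{remark}
The assumption $\dim Y=\infty$ cannot be dropped. If $\dim Y=2$, then
$d_1(K,Y)$ is the radius of the largest ball about $0$ in the
absolutely convex hull of $K$. By (F3), it equals $d_1^a(K)$. So
$d_n=d_n^a$ for all $n\ge1$ in every normed plane.
\end{remark}

\section{A single compact with unbounded ratios}\label{s:one}

The nonempty compact subsets of $Y$ form a complete metric space in the
Hausdorff distance. The next result completes the proof of Theorem
\ref{T:main}, since (3) obviously implies $\sup_n\rho_n(Y)=\infty$.

\begin{theorem}
If $Y$ is not an $\Li$-space, then the compacts $K\subset Y$ satisfying
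$\limsup_nd_n(K,Y)/d_n^a(K)=\infty$ form a residual set.
\end{theorem}

\begin{proof}
Let $\mathcal U_j$ be the set of compacts with $d_n(K,Y)>jd_n^a(K)$ for
some $n\ge1$. It is open, because both widths are $1$-Lipschitz in $K$.
As $\rho_n(Y)\le1+\sqrt n$, every member of $\bigcap_j\mathcal U_j$ has
the required property. It remains to approximate a given finite set
$K_0$ by members of $\mathcal U_j$.

Let $x_1,\dots,x_N\in K_0$ be a basis of $E=\spn K_0$. Write
$Y=E\oplus Y_1$, and let $P$ be the corresponding projection onto
$Y_1$. By (F5), $Y_1$ is not an $\Li$-space. So Theorem \ref{T:exact}
provides a compact $A\subset Y_1$ and an $n$ with
\begin{equation}\label{E:A}
d_n(A,Y_1)>8j\|P\|\,d_n^a(A)>0 .
\end{equation}
Fix $x_0\in K_0$, and put $K_\delta=K_0\cup(x_0+\delta A)$. Then
$K_\delta\to K_0$ as $\delta\to0$, and
$d^a_{n+N}(K_\delta)\le\delta d_n^a(A)$. It suffices to show that
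$d_{n+N}(K_\delta,Y)\ge\beta:=2j\delta d_n^a(A)$ for small $\delta$.

Otherwise $K_\delta\subset G+\beta B_Y$ with $\dim G\le n+N$. Choose
$g_i\in G$ with $\|g_i-x_i\|\le\beta$. Let $\Phi:Y\to Y$ fix $Y_1$
pointwise and send $x_i$ to $g_i$. Then $\|\Phi-I\|=O(\delta)$. For
small $\delta$, the operator $P'=P\Phi^{-1}$ is a projection onto $Y_1$
with $\|P'\|\le2\|P\|$. Its kernel $\Phi E$ lies in $G$, so
$\dim P'G\le n$. Since $\delta A\subset G+2\beta B_Y$, applying $P'$
gives $\delta d_n(A,Y_1)\le4\beta\|P\|$. This contradicts \eqref{E:A}.
\end{proof}

\section{Compacts for which the ratios tend to infinity}\label{s:lim}

The preceding argument says nothing about most values of $n$. Problems
6.1(2) and 6.4 of \cite{OO} ask for control of all of them.

\begin{theorem}\label{T:cotype}
Let $Y$ have finite cotype, and let $0<\alpha<1/2$. Every
infinite-dimensional closed subspace $Y_0\subset Y$ contains a compact
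$K$ such that
\[
d_n(K,Y)\ge(\log n)^\alpha\,d_n^a(K)>0\qquad\text{for all large }n.
\]
\end{theorem}

Write $C_q(E)$ for the Rademacher cotype $q$ constant of $E$, defined
with $L_2$-averages. For $u:\ell_2^d\to E$, write
$\ell(u)=(\mathbb E\|ug\|^2)^{1/2}$, where $g$ is a standard Gaussian
vector. We need two classical estimates.
\begin{itemize}
\item[(F6)] For $2\le q<\infty$ and $R:\ell_\infty^M\to E$, we have
$\pi_{2q}(R)\le c_q\pi_{q,1}(R)\le c_qC_q(E)\|R\|$, where $c_q$ depends
only on $q$ (Maurey; see \cite[Theorem 10.9]{DJT}).
\item[(F7)] For $u:\ell_2^d\to E$ and $m\ge1$, there is $F\subset E$
with $\dim F<m$ and $\|q_Fu\|\le C\ell(u)/\sqrt m$, where $C$ is
absolute (the dual form of \cite{PT86}). Also,
$\ell(u)\le C\sqrt p\,\pi_p(u)$ for $p\ge2$, by Pietsch domination.
\end{itemize}

The next lemma is a quantitative version of Pisier's theorem on
quotients by $K$-convex subspaces \cite{Pis82}. The use of
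combinations of noise operators in its proof is also due to Pisier.

\begin{lemma}\label{L:quot}
For each $\eta>0$ there is $C_\eta$ with the following property. If a
finite-dimensional subspace $G\subset Y$ is $D$-isomorphic to a Hilbert
space, then $C_q(Y/G)\le C_\eta D^\eta C_q(Y)$.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_k\in Y/G$, choose $\phi:\{-1,1\}^k\to Y$ so that
$\phi(\ep)$ is a lifting of $\sum\ep_ix_i$ of the same norm. The degree
one part of the Walsh expansion of $\phi$ is
$\phi_1=\sum\ep_i\tilde x_i$, where $q_G\tilde x_i=x_i$. The function
$\psi=\phi-\phi_1$ takes values in $G$. It is enough to prove that
$\|\phi_1\|\le C_\eta D^\eta\|\phi\|$ in $L_2(Y)$.

For $0\le\tau\le1$, let $\Delta_\tau$ multiply the degree $i$ part of a
function by $\tau^i$. This is a contraction on $L_2(Y)$. Fix an integer
$N\ge1/\eta$ and distinct $\tau_0,\dots,\tau_N\in(0,1]$. Solve the
Vandermonde system $\sum_jc_j\tau_j^i=\delta_{i1}$, $0\le i\le N$. Put
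\[
b=\sum_j|c_j|\ge1,\qquad s=(2bD)^{-1/N},\qquad
U=s^{-1}\sum_jc_j\Delta_{s\tau_j}.
\]
Then $\|U\|\le b/s$ and $U\phi_1=\phi_1$. In every degree other than
one, $U$ multiplies by a number of modulus at most $bs^N$. Parseval's
identity for a Euclidean norm on $G$ gives
$\|U\psi\|\le Dbs^N\|\psi\|=\|\psi\|/2$. Hence
\[
\|\phi_1\|=\|U\phi-U\psi\|\le(b/s)\|\phi\|+(\|\phi\|+\|\phi_1\|)/2,
\]
and so $\|\phi_1\|\le(1+2b/s)\|\phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cotype}]
Let $Y$ have cotype $q<\infty$, and fix $\theta>0$ with
$4\theta<1/2-\alpha$. The constants $C,c>0$ below depend only on
$\theta$, $q$ and $C_q(Y)$, and $n$ is always large.

For each $l$ we place in $K$ the image of a cube, under an operator
that extends a multiple of the identity on a short segment of a basic
sequence. This gives the lower bound. We skew each cube along much
earlier basis vectors to make the absolute widths small. Nearly
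orthogonal sign vectors allow many cubes to share these earlier
directions.

\medskip\noindent\emph{Step 1: a basic sequence and weights.}
By Dvoretzky's theorem and Mazur's construction, $Y_0$ contains a basic
sequence $(y_i)$ with basis constant at most $C$, made of consecutive
blocks of lengths $2^{2^k}$, $k\ge1$, such that
\[
\tfrac12\|a\|_2\le\Big\|\sum a_iy_i\Big\|\le\|a\|_2
\]
within each block. Let $y_i^*$ be the coordinate functionals, and let
$H_n=\spn[y_1,\dots,y_n]$. The first $n$ vectors meet $O(\log\log n)$
blocks, so $d(H_n,\ell_2^n)\le C\log\log n$. Define
\[
r_i=\max\{3,\lfloor\tfrac1{100}\log_2i\rfloor\},\quad
m_i=\lceil\theta r_i\rceil,\quad t_1=1,\quad
t_{i+1}=r_i^{-2/r_i}\,t_i .
\]
The factors $r_i^{-2/r_i}$ are nondecreasing, and are at most
$e^{-2/r_i}$. Writing $r=r_n$, we have $t_{n-k}\ge r^{2k/r}t_n$ and
$t_{n+k}\ge r^{-2k/r}t_n$. Therefore
\begin{equation}\label{E:past}
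\sum_{i\le n-r}\frac{t_n}{t_i}\le\frac{r^{-2}}{1-r^{-2/r}}\le\frac1r,
\qquad t_{n+m_n}\ge c\,r^{-2\theta}t_n .
\end{equation}
For $i>n$ we have $t_i\le t_n\exp(-2(i-n)/\log i)$, whence
\begin{equation}\label{E:future}
\sum_{i>n}t_i\le Ct_n\log n,\qquad \sup_{i>2n}t_i\log i\le Ct_n .
\end{equation}

\medskip\noindent\emph{Step 2: the compact.}
For large $l$, put $W_l=\spn[y_i:l-r_l<i\le l+m_l]$. These indices meet
at most two blocks, so $W_l$ is $C$-isomorphic to a Hilbert space. Set
$M_l=5^{r_l+m_l}\le l^{1/20}$. A $1/2$-net in the dual sphere gives
$\iota_l:W_l\to\ell_\infty^{M_l}$ with
$\|w\|/2\le\|\iota_lw\|\le\|w\|$. Using an Auerbach basis, choose a
left inverse $P_l:\ell_\infty^{M_l}\to W_l$ with
$\|P_l\|\le C\log l$. Put $Q_l=I-\iota_lP_l$.

We say that $l$ is of \emph{generation} $j$ if $2^{j+2}<l\le2^{j+3}$.
In this case
\begin{equation}\label{E:Q}
\|Q_lz\|_1\le C2^{j/10}\|z\|_\infty .
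\end{equation}
Let $I_j=\{2^j+1,\dots,2^{j+1}\}$. For large $j$, there are at most
$4^j$ pairs $(l,s)$ with $l$ of generation $j$ and $1\le s\le M_l$.
Assign to them vectors $\sigma_{l,s}\in\{-1,1\}^{I_j}$ so that
\begin{equation}\label{E:signs}
|\langle\sigma_{l,s},\sigma_{l',s'}\rangle|\le2^{2j/3}
\qquad\text{for }(l,s)\ne(l',s').
\end{equation}
By Hoeffding's inequality, independent random signs fail with
probability at most $2\cdot16^j\exp(-2^{j/3}/2)<1$.

From now on, $l$ ranges over the generations $j\ge j_0$, where $j_0$ is
large enough for all of the above. Define operators
$J_l,T_l:\ell_\infty^{M_l}\to Y_0$ by
\[
J_lw=2^{-j/2}\sum_{s\le M_l}w(s)\sum_{i\in I_j}\sigma_{l,s}(i)\,t_iy_i,
\qquad T_l=J_lQ_l+t_{l+m_l}P_l .
\]
Since $Q_l\iota_l=0$,
\begin{equation}\label{E:ext}
T_l\iota_lw=t_{l+m_l}w\qquad(w\in W_l).
\end{equation}
By \eqref{E:future} and \eqref{E:Q}, $\|T_l\|\to0$. Hence the set
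\[
K=\{0\}\cup\{t_iy_i:i\ge1\}\cup\bigcup_lT_l(B_{\ell_\infty^{M_l}})
\]
is compact. Its span is infinite-dimensional, so $d_n^a(K)>0$ for all
$n$.

\medskip\noindent\emph{Step 3: $d_n^a(K)\le Ct_n$.}
Apply (F2) to the natural operator on the $\ell_1$-sum of $\ell_1$ and
the spaces $\ell_\infty^{M_l}$. We must show that $\|x\|\le Ct_n$
whenever
\[
x=\sum_ia_it_iy_i+\sum_lT_lz_l,\qquad
\sum_i|a_i|+\sum_l\|z_l\|_\infty\le1,
\]
and $y_1^*(x)=\dots=y_n^*(x)=0$. Put $w_l=Q_lz_l$, and write
$x=x'+x''+x'''$, where
\[
x'=\sum_ia_it_iy_i,\qquad x''=\sum_lJ_lw_l,\qquad
x'''=\sum_lt_{l+m_l}P_lz_l .
\]
We claim that
\begin{equation}\label{E:w}
\|w_l\|_\infty\le Cn^{-1/5}\qquad(n/2<l\le2n).
\end{equation}

Fix such an $l$, of generation $j$, and fix $s\le M_l$. Then
$I_j\subset[1,n]$ and $2^j>n/16$. Thus the functional
\[
f=2^{-j}\sum_{i\in I_j}\sigma_{l,s}(i)\,y_i^*/t_i
\]
vanishes at $x$. Clearly $|f(x')|\le2^{-j}$. Only terms with
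$l'\le2n$ contribute to $f(x''')$. Each involves at most $C\log n$
coordinates $i$, and $t_{l'+m_{l'}}\le t_i$ for all of them. Hence
$|f(x''')|\le C2^{-j}\log^2n$. Only generation $j$ contributes to
$f(x'')$, so \eqref{E:Q} and \eqref{E:signs} give
\[
|2^{j/2}f(x'')-w_l(s)|\le C2^{-j/3}2^{j/10}.
\]
As $f(x)=0$, we get
$|w_l(s)|\le C2^{-7j/30}+C2^{-j/2}\log^2n$. This proves \eqref{E:w}.

Let $\Pi$ be the projection on $\overline{\spn}[y_i]$ that deletes the
first $n$ coordinates. Then $\|\Pi\|\le C$, $x=\Pi x$, and
$\|\Pi x'\|\le t_n$. Only generations with $2^{j+1}>n$ contribute to
$\Pi x''$. By \eqref{E:Q} and \eqref{E:future},
\[
\|\Pi x''\|\le Cn^{-2/5}\sum_{i>n}t_i\le Ct_n .
\]
In $x'''$, the terms with $l+m_l\le n$ are annihilated by $\Pi$. The
terms with $l>2n$ have total norm at most $Ct_n$, by \eqref{E:future}.
All other terms have $n/2<l\le2n$ and $l+m_l>n$. For these, we use
\[
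\|P_lz_l\|\le2\|\iota_lP_lz_l\|_\infty
\le2\|z_l\|_\infty+2\|w_l\|_\infty .
\]
The map $l\mapsto l+m_l$ is injective. So by \eqref{E:w} and
\eqref{E:future}, the total norm of these terms is at most
$2t_n+Cn^{-1/5}\sum_{i>n}t_i\le Ct_n$. Thus $\|x\|\le Ct_n$.

\medskip\noindent\emph{Step 4: $d_n(K,Y)\ge t_nr_n^{1/2-4\theta}$.}
Write $r=r_n$, $m=m_n$, $H=H_{n-r}$ and $\beta=t_nr^{1/2-4\theta}$.
Suppose that $K\subset G+\beta B_Y$, with $\dim G\le n$. For
$i\le n-r$, choose $g_i\in G$ with $\|g_i-y_i\|\le\beta/t_i$. Define
$S:H\to G$ by $Sy_i=g_i$. By \eqref{E:past},
\begin{equation}\label{E:H}
\|q_Gh\|\le\|Sh-h\|\le Cr^{-1/2}\|h\|\qquad(h\in H).
\end{equation}
So $SH$ is $2$-isomorphic to $H$, and has codimension at most $r$ in
$G$. It is therefore $(r+1)$-complemented in $G$, with a complement that
is $\sqrt r$-isomorphic to a Hilbert space. By Step 1, $G$ is
$Cr^2$-isomorphic to a Hilbert space. Lemma \ref{L:quot} gives
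$C_q(Y/G)\le Cr^\theta$.

We have $\|q_GT_n\|\le\beta$. By \eqref{E:ext}, (F6) and
\eqref{E:past},
\[
\pi_{2q}(q_G|_{W_n})\le\frac{\pi_{2q}(q_GT_n)}{t_{n+m}}
\le\frac{Cr^\theta\beta}{r^{-2\theta}t_n}=Cr^{1/2-\theta}.
\]
Recall that $W_n$ is $C$-isomorphic to a Hilbert space, and that
$m\ge\theta r$. By (F7), there is $G_1\supset G$ with $\dim G_1<n+m$
and $\|q_{G_1}|_{W_n}\|\le Cr^{-\theta}$. The projections of the
decomposition $H_{n+m}=H\oplus W_n$ have norms at most $C$. Together
with \eqref{E:H}, this yields
\[
\|q_{G_1}|_{H_{n+m}}\|\le C(r^{-1/2}+r^{-\theta})<1,
\]
contrary to (F3).

Steps 3 and 4 give $d_n(K,Y)/d_n^a(K)\ge c(\log n)^{1/2-4\theta}$, which
exceeds $(\log n)^\alpha$ for large $n$.
\end{proof}

\begin{corollary}\label{C:ss}
Suppose some operator from $Y$ into a space of finite cotype is not
strictly singular. Then $Y$ contains a compact $K$ with
$\lim_nd_n(K,Y)/d_n^a(K)=\infty$.
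\end{corollary}

\begin{proof}
Let $T:Y\to Y_1$ be such an operator, and let it be an isomorphism on
an infinite-dimensional closed subspace $Y_0$. Choose $K\subset Y_0$ so
that $TK$ is given by Theorem \ref{T:cotype} for $TY_0\subset Y_1$. By
(F1), $d_n(TK,Y_1)\le\|T\|d_n(K,Y)$ and
$d_n^a(K)\le\|(T|_{Y_0})^{-1}\|d_n^a(TK)$.
\end{proof}

When Euclidean subspaces are well complemented, one compact attains the
largest possible order $\sqrt n$ for all $n$. This covers all
infinite-dimensional $K$-convex spaces \cite[Theorem 19.3]{DJT}, and
improves the rates of \cite[Proposition 6.3]{OO}. The proof combines
the octahedra used in \cite[Section 6]{OO} with the standard dyadic
distribution of dimensions.

\begin{proposition}\label{P:sqrt}
If $Y$ contains uniformly complemented copies of $\ell_2^N$ for all
$N$, then there are a compact $K\subset Y$ and $c>0$ such that
$d_n(K,Y)\ge c\sqrt n\,d_n^a(K)>0$ for all $n\ge1$.
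\end{proposition}

\begin{proof}
Take $U_j:\ell_2^{2^j}\to Y$ and $V_j:Y\to\ell_2^{2^j}$ with
$V_jU_j=I$, $\|U_j\|\le1$ and $\|V_j\|\le C$. Let
$K_j=\{2^{-j}U_je_i:i\le2^j\}$ and $K=\{0\}\cup\bigcup_{j\ge1}K_j$.

For an $n$-dimensional $G\subset\ell_2^N$, we have
$\sum_i\dist(e_i,G)^2=N-n$. Applying $V_j$, where $2n\le2^j<4n$, we get
$d_n(K,Y)\ge c/n$.

By \cite{GG84}, for $1\le h\le N$ the identity $\ell_1^N\to\ell_2^N$
has norm at most $C\sqrt{\log(eN/h)/h}$ on some subspace of codimension
$h$. Let $2^{k+2}\le n<2^{k+3}$, with $k\ge1$. Set $n_j=2^j$ for
$j\le k$, $n_j=2^{2k-j}$ for $k<j\le2k$, and $n_j=0$ for $j>2k$. Then
$\sum n_j\le n$. In these three ranges, (F2) bounds $d^a_{n_j}(K_j)$ by
\[
0,\qquad C2^{-3k/2}\sqrt{(j-k)2^{-(j-k)}},\qquad 2^{-2k},
\]
respectively. By (F1), $d_n^a(K)\le\sup_jd^a_{n_j}(K_j)\le Cn^{-3/2}$.
The values $n<8$ are absorbed in the constant.
\end{proof}

\begin{problem}\label{P:open}
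Does every Banach space which is not an $\Li$-space contain a compact
$K$ with $\lim_nd_n(K,Y)/d_n^a(K)=\infty$?
\end{problem}

By Theorem \ref{T:cotype} and the Maurey--Pisier theorem, only spaces
containing $\ell_\infty^n$ uniformly remain. We do not know the answer
for Tsirelson's original space.

\section{Projections in superspaces of small codimension}\label{s:proj}

For a finite-dimensional space $X$, the number $\mu_k(X)$ is the
supremum of $\lambda(X,Z)$ over superspaces with $\dim Z/X\le k$.
Problem 5.12 of \cite{OO} asks whether a large value of $\lambda(X)$
forces a large value of $\mu_k(X)$ when $k$ is half the dimension of
$X$, or any other fixed proportion of it. The isometric prototype is
that $\mu_1(X)=1$ implies $\lambda(X)=1$; see Davis \cite{Dav77}, and
Kobos \cite{Kob26} for its history and for a stability estimate that
depends on the dimension. The answer is affirmative.

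\begin{theorem}
There are absolute constants $c>0$ and $C\in\mathbb N$ such that every
$N$-dimensional space $X$ satisfies
\[
\mu_{CN}(X)\ge\lambda(X)/6,\qquad
\mu_k(X)\ge(\lambda(X)/6)^{ck/N}\quad(1\le k\le N).
\]
\end{theorem}

The essential tool is the following recent theorem of Reis and Rothvoss
\cite[Theorem 1]{RR26}, which we use with $\ep=1/2$. For each real
matrix $A$ with $d$ columns, there is a nonnegative diagonal matrix $D$
with $O(d)$ nonzero entries such that
$\frac12\|Ax\|_1\le\|DAx\|_1\le\frac32\|Ax\|_1$ for all $x$.

\begin{proof}
We start with the standard push-out construction. Let $E\subset F$ with
$\dim F/E\le k$, and let $v:E\to X$ be a contraction. The space
$(X\oplus_1F)/\{(ve,-e):e\in E\}$ contains $X$ isometrically, with
codimension at most $k$. Projecting it onto $X$, we see that $v$
extends to $F$ with norm at most $\mu_k(X)$. Extending in two stages
then gives
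\begin{equation}\label{E:sub}
\mu_{k+l}(X)\le\mu_k(X)\mu_l(X).
\end{equation}

By trace duality (see \cite{Tom89}), there is $u:X\to X$ with
$\pi_1(u)=1$ and $\tr u=\lambda(X)$. Discretizing a Pietsch measure, we
find finitely many $f_i\in X^*$ such that $\sum\|f_i\|\le2$ and
$\|ux\|\le\sum|f_i(x)|$ for all $x$. Apply the Reis--Rothvoss theorem
to the map $(x,t)\mapsto(f_i(x)+t\|f_i\|)_i$ on $X\times\mathbb R$. Let
$g_1,\dots,g_M$ be the nonzero functionals among the $2D_{ii}f_i$. Then
$M\le CN$. Taking first $t=0$ and then $x=0$, we obtain
\[
\|ux\|\le\sum_{i\le M}|g_i(x)|,\qquad\sum_{i\le M}\|g_i\|\le6 .
\]
Thus $(g_i(x))_i\mapsto ux$ is a contraction from a subspace of
$\ell_1^M$ into $X$. It has an extension $\tilde v:\ell_1^M\to X$ of
norm at most $\mu_{CN}(X)$. Consequently,
\[
\lambda(X)=\tr u=\sum_{i\le M}g_i(\tilde ve_i)\le6\mu_{CN}(X).
\]
Finally, \eqref{E:sub} gives
$\mu_{CN}(X)\le\mu_k(X)^{\lceil CN/k\rceil}\le\mu_k(X)^{2CN/k}$, which
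proves the second inequality.
\end{proof}

\end{document}
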